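\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[Commuting matrices and binomial Andrews-Gordon-Bressoud identities]
{Two commuting matrices and the binomial Andrews-Gordon-Bressoud identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\begin{abstract}
Stanton's binomial Andrews-Gordon-Bressoud identities are derived from one
commutation relation, which is checked in two lines. Only the $q$-binomial
theorem and the Jacobi triple product identity are assumed.
\end{abstract}

\maketitle

\section{Introduction}

For $0<|q|<1$ put
$$
(A)_n=(A;q)_n=\prod_{i=0}^{n-1}(1-Aq^i),\qquad
(A_1,\dots,A_p;q)_n=(A_1;q)_n\cdots(A_p;q)_n,
$$
and let $1/(q)_n=0$ for $n<0$. The two Rogers-Ramanujan identities are the
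case $k=1$ of the Andrews-Gordon identities \cite{And},
\begin{equation}
\label{AG}
\begin{aligned}
\sum_{s_1\ge\cdots\ge s_k\ge0}&
\frac{q^{s_1^2+\cdots+s_k^2+s_{k-r+1}+\cdots+s_k}}
{(q)_{s_1-s_2}\cdots(q)_{s_{k-1}-s_k}(q)_{s_k}}\\
&=\frac{(q^{k+1-r},q^{k+2+r},q^{2k+3};q^{2k+3})_\infty}{(q)_\infty},
\qquad 0\le r\le k.
\end{aligned}
\end{equation}
In Bressoud's companions \cite{BrMem}, $(q)_{s_k}$ becomes $(q^2;q^2)_{s_k}$
and the modulus is $2k+2$.

Stanton \cite{St} discovered that the summand may be multiplied by any $j$
of the first $k-r$ of the factors
\begin{equation}
\label{factors}
b_1=q^{-s_1},\qquad b_i=q^{-s_i}(1+q^{s_{i-1}+s_i}),\quad i\ge2,
\end{equation}
and that the result is a sum of $j+1$ infinite products with binomial
coefficients. This is his main theorem, stated below as Theorem~\ref{main}.

We know of two earlier proofs. Stanton's combines three transformations:
Bressoud's lemma \cite[Lemma~2]{BrEasy} for the quadratic exponents, a
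functional equation of Garrett, Ismail and Stanton \cite{GIS} for the linear
exponents, and a $q$-Vandermonde computation \cite[Proposition~3.3]{St} for
the factors \eqref{factors}. The proof of Dousse, Jang and Jouhet \cite{DJJ}
combines Bailey's lemma with lemmas of McLaughlin and Lovejoy which lower and
raise the parameter of a Bailey pair.

Here one relation among triangular matrices,
$$
DB=BD=XB+BX^{-1},
$$
does the work of all of these transformations. Since $D$ is bidiagonal and $X$
is diagonal, no sum has to be evaluated to check it. We do not assume
\eqref{AG} or any form of Bailey's lemma. The relation is proved in \S2 and the
main theorem in \S3. The same argument gives Stanton's versions for even moduli
in \S4 and for overpartitions in \S5. What is borrowed from earlier work is
detailed in \S6.

\section{The motivating relation}

Our matrices are lower triangular, with rows and columns indexed by
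$0,1,2,\dots$. They act on sequences $f=(f_n)_{n\ge0}$, and every product
involves only finite sums. We set $f_{-1}=0$.

\begin{defn}
Let $B$, $X$ and $D$ be given by
$$
(Bf)_n=\sum_{s=0}^n\frac{q^{s^2}}{(q)_{n-s}}f_s,\qquad (Xf)_n=q^nf_n,
$$
$$
(Df)_n=(q^n+q^{-n})f_n-q^{-n}f_{n-1}.
$$
\end{defn}

The matrix $B$ adds one summation index to a multisum. The next lemma says
that $D$, placed on either side of $B$, inserts one of the factors
\eqref{factors}.

\begin{lem}
\label{key}
Both $DB$ and $BD$ have $(n,s)$ entry $(q^n+q^{-s})B_{n,s}$. That is,
$$
DB=BD=XB+BX^{-1}.
$$
\end{lem}

\begin{proof}
From $B_{n,s}=q^{s^2}/(q)_{n-s}$ we have $B_{n-1,s}=(1-q^{n-s})B_{n,s}$ and
$B_{n,s+1}=q^{2s+1}(1-q^{n-s})B_{n,s}$. Hence
\begin{align*}
(DB)_{n,s}&=\bigl(q^n+q^{-n}-q^{-n}(1-q^{n-s})\bigr)B_{n,s}
=(q^n+q^{-s})B_{n,s},\\
(BD)_{n,s}&=\bigl(q^s+q^{-s}-q^{s}(1-q^{n-s})\bigr)B_{n,s}
=(q^n+q^{-s})B_{n,s}.\qedhere
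\end{align*}
\end{proof}

The eigenvectors of a bidiagonal matrix can be read off, and by the lemma they
serve for $B$ as well.

\begin{prop}
\label{eigen}
For an integer $m$, let $e^{(m)}_n=1/\bigl((q)_{n-m}(q)_{n+m}\bigr)$. Then
$$
De^{(m)}=(q^m+q^{-m})e^{(m)},\qquad Be^{(m)}=q^{m^2}e^{(m)}.
$$
\end{prop}

\begin{proof}
The equation $Df=(q^m+q^{-m})f$ is the recurrence
$$
(1-q^{n-m})(1-q^{n+m})f_n=f_{n-1},\qquad n\ge0,
$$
which $e^{(m)}$ satisfies. Since $B$ commutes with $D$, so does
$Be^{(m)}-q^{m^2}e^{(m)}$. This sequence vanishes for $n\le|m|$ by
triangularity, and then for all $n$ by the recurrence.
\end{proof}

\begin{defn}
For a positive integer $M$ and $z\ne0$, let $\theta_M(z)$ be the sequence
$$
\theta_M(z)=\sum_{m=-\infty}^\infty(-z)^mq^{M\binom m2}e^{(m)}.
$$
\end{defn}

Only $|m|\le n$ contributes to the $n$th term. Replacing $m$ by $-m$ shows that
$\theta_M(z)=\theta_M(q^M/z)$, and Proposition~\ref{eigen} gives
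\begin{equation}
\label{action}
B\theta_M(z)=\theta_{M+2}(zq),\qquad
D\theta_M(z)=\theta_M(zq)+\theta_M(z/q).
\end{equation}

For a convergent sequence $f$ write $L(f)=(q)_\infty\lim_{n\to\infty}f_n$.
The two classical results that we assume are
\begin{align}
\label{qbin}
\theta_1(z)_n&=\frac{(z,q/z;q)_n}{(q)_{2n}},\\
\label{jtp}
L(\theta_M(z))&=\frac1{(q)_\infty}\sum_{m=-\infty}^\infty(-z)^mq^{M\binom m2}
=\frac{(z,q^M/z,q^M;q^M)_\infty}{(q)_\infty}.
\end{align}
The first is the $q$-binomial expansion of $(zq^{-n};q)_{2n}$
\cite[(II.4)]{GR}, and the second is the triple product identity
\cite[(II.28)]{GR}. The limit may be taken termwise because $1/(q)_n$ is
bounded.

Multisums are limits of matrix products. Let each of $A_1,\dots,A_k$ be one of
$$
B,\qquad BX,\qquad BX^{-1},\qquad DB,
$$
and accordingly let $w_i$ be $1$, $q^{s_i}$, $q^{-s_i}$ or $b_i$. For a bounded
sequence $g$,
\begin{equation}
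\label{multi}
L(A_1\cdots A_kg)=\sum_{s_1\ge\cdots\ge s_k\ge0}
\frac{q^{s_1^2+\cdots+s_k^2}\,w_1\cdots w_k}
{(q)_{s_1-s_2}\cdots(q)_{s_{k-1}-s_k}}\,g_{s_k}.
\end{equation}
Indeed, write out the $n$th term of $A_1\cdots A_kg$, taking the entries of
$DB$ from Lemma~\ref{key}. As $n\to\infty$ we have
$(q)_{n-s_1}\to(q)_\infty$ and $q^n+q^{-s_1}\to b_1$. Dominated convergence
applies, since the summands are bounded by a constant times
$\prod_i|q|^{s_i^2-s_i}$.

\section{Binomial Andrews-Gordon identities}

Fix $k\ge1$. Here is the main theorem, including the free choice of factors.

\begin{thm}[{Stanton \cite[Theorem 3.1]{St}}]
\label{main}
Let $0\le r\le k$, and let $S$ be any $j$-element subset of $\{1,\dots,k-r\}$.
Then
$$
\begin{aligned}
\sum_{s_1\ge\cdots\ge s_k\ge0}&
\frac{q^{s_1^2+\cdots+s_k^2+s_{k-r+1}+\cdots+s_k}}
{(q)_{s_1-s_2}\cdots(q)_{s_{k-1}-s_k}(q)_{s_k}}\prod_{i\in S}b_i\\
&=\sum_{s=0}^j\binom js
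\frac{(q^{k+1-r+j-2s},q^{k+2+r-j+2s},q^{2k+3};q^{2k+3})_\infty}{(q)_\infty}.
\end{aligned}
$$
\end{thm}

It has a companion without binomials.

\begin{thm}[{Stanton \cite[Theorem 3.2]{St}}]
\label{plain}
For $j,r\ge0$ and $j+r\le k$,
$$
\begin{aligned}
\sum_{s_1\ge\cdots\ge s_k\ge0}&
\frac{q^{s_1^2+\cdots+s_k^2-s_1-\cdots-s_j+s_{k-r+1}+\cdots+s_k}}
{(q)_{s_1-s_2}\cdots(q)_{s_{k-1}-s_k}(q)_{s_k}}\\
&=\sum_{s=0}^j
\frac{(q^{k+1-r+j-2s},q^{k+2+r-j+2s},q^{2k+3};q^{2k+3})_\infty}{(q)_\infty}.
\end{aligned}
$$
\end{thm}

Let $\delta=(1,0,0,\dots)$ and $g=B\delta$, so that $g_n=1/(q)_n$. The two
sides of \eqref{AG} are the values of $L$ on
$$
u_r=B^{k-r}(BX)^rg\quad(0\le r\le k),\qquad
t_r=\theta_{2k+3}(q^{k+1-r})\quad(r\in\mathbb Z).
$$
By \eqref{action},
\begin{equation}
\label{trec}
Dt_r=t_{r-1}+t_{r+1}.
\end{equation}
Lemma~\ref{key} makes the $u_r$ obey the same recurrence.

\begin{prop}
\label{ut}
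For $0\le r\le k$ we have $u_r=t_r$.
\end{prop}

\begin{proof}
By \eqref{qbin}, $\delta=\theta_1(1)$, so \eqref{action} gives
$u_0=B^{k+1}\delta=t_0$.

Next, $Dg=(XB+BX^{-1})\delta=Xg+g$, so $Du_0=B^kDg=u_1+u_0$. Also
$Dt_0=t_1+t_0$, since $t_{-1}=t_0$ by the symmetry of $\theta_{2k+3}$. Thus
$u_1=t_1$.

Finally,
$$
D\cdot B\cdot BX=B(XB+BX^{-1})X=(BX)^2+B^2.
$$
For $1\le r<k$, multiply this by $B^{k-r-1}$ on the left and apply it to
$(BX)^{r-1}g$. The result is
\begin{equation}
\label{urec}
Du_r=u_{r+1}+u_{r-1}.
\end{equation}
Comparison with \eqref{trec} completes an induction on $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $A_i=DB$ for $i\in S$, $A_i=BX$ for $i>k-r$, and $A_i=B$ otherwise. In
$A_1\cdots A_k$ every $D$ stands to the left of every $X$, and $D$ commutes
with $B$. So
$$
A_1\cdots A_kg=D^ju_r=D^jt_r=\sum_{s=0}^j\binom js t_{r-j+2s}.
$$
Apply $L$, using \eqref{multi} on the left and \eqref{jtp} on the right.
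\end{proof}

For the companion, the powers of $D$ are replaced by Chebyshev polynomials
in $D$.

\begin{proof}[Proof of Theorem~\ref{plain}]
Let $U_{-1}=0$, $U_0=I$ and $U_{j+1}=DU_j-U_{j-1}$. By \eqref{trec} and
induction, $U_jt_r=\sum_{s=0}^jt_{r-j+2s}$. Put $C=BX^{-1}$. We claim that
\begin{equation}
\label{cheb}
C^j=(U_j-XU_{j-1})B^j,\qquad j\ge0.
\end{equation}
This is trivial for $j=0$ and is Lemma~\ref{key} for $j=1$. The lemma also
gives $CBD=C(XB+C)=B^2+C^2$. Hence both sides of \eqref{cheb} satisfy
$Y_{j+1}=Y_jBD-Y_{j-1}B^2$ for $j\ge1$, which proves the claim. Therefore
$$
C^jB^{k-r-j}(BX)^rg=(U_j-XU_{j-1})u_r=U_jt_r-XU_{j-1}t_r.
$$
Apply $L$ as before. The last term contributes $0$, because the sequence
$U_{j-1}t_r$ converges and $q^n\to0$.
\end{proof}

\section{Binomial Bressoud identities}

For even moduli we start from a different sequence $g$.

\begin{thm}[{Stanton \cite[Theorems 4.1 and 4.2]{St}}]
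Let $0\le r\le k$, and let $S$ be any $j$-element subset of $\{1,\dots,k-r\}$.
Then
$$
\begin{aligned}
\sum_{s_1\ge\cdots\ge s_k\ge0}&
\frac{q^{s_1^2+\cdots+s_k^2+s_{k-r+1}+\cdots+s_k}}
{(q)_{s_1-s_2}\cdots(q)_{s_{k-1}-s_k}(q^2;q^2)_{s_k}}\prod_{i\in S}b_i\\
&=\sum_{s=0}^j\binom js
\frac{(q^{k+1-r+j-2s},q^{k+1+r-j+2s},q^{2k+2};q^{2k+2})_\infty}{(q)_\infty}.
\end{aligned}
$$
The identity remains true if $\prod_{i\in S}b_i$ is replaced by
$q^{-s_1-\cdots-s_j}$ and $\binom js$ by $1$.
\end{thm}

\begin{proof}
Let $g_n=1/(q^2;q^2)_n$. A limiting case of the $q$-binomial theorem is
$(x;q)_\infty=\sum_{i\ge0}(-x)^iq^{\binom i2}/(q)_i$. Use it to compare
coefficients of $x^{2n}$ in $(x;q)_\infty(-x;q)_\infty=(x^2;q^2)_\infty$. Since
$\binom{n-m}2+\binom{n+m}2=n^2-n+m^2$, we get
$\sum_m(-1)^mq^{m^2}e^{(m)}_n=g_n$, that is, $g=\theta_2(q)$.

Put $u_r=B^{k-r}(BX)^rg$ and $t_r=\theta_{2k+2}(q^{k+1-r})$. Then
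\eqref{action} gives $u_0=t_0$ and \eqref{trec}. The definition of $D$ gives
$Dg=2Xg$, so $Du_0=2u_1$. Now $t_{-1}=t_1$, so $Dt_0=2t_1$ and $u_1=t_1$. The
proof of \eqref{urec} is valid for any $g$. Hence $u_r=t_r$ for $0\le r\le k$,
and the proofs of Theorems~\ref{main} and~\ref{plain} apply unchanged.
\end{proof}

\section{Overpartitions}

When $r=0$ no induction on $r$ is needed, and $z$ may be left free in
\eqref{qbin}.

\begin{thm}[{Stanton \cite[Theorems 5.1 and 5.2]{St}}]
Let $k\ge0$ and $z\ne0$, and let $S$ be any $j$-element subset of
$\{1,\dots,k+1\}$. Then
$$
\begin{aligned}
\sum_{s_1\ge\cdots\ge s_{k+1}\ge0}&
\frac{q^{s_1^2+\cdots+s_{k+1}^2}(-z,-q/z;q)_{s_{k+1}}}
{(q)_{s_1-s_2}\cdots(q)_{s_k-s_{k+1}}(q)_{2s_{k+1}}}\prod_{i\in S}b_i\\
&=\sum_{s=0}^j\binom js
\frac{(-zq^{k+1+j-2s},-q^{k+2-j+2s}/z,q^{2k+3};q^{2k+3})_\infty}{(q)_\infty}.
\end{aligned}
$$
The identity remains true if $\prod_{i\in S}b_i$ is replaced by
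$q^{-s_1-\cdots-s_j}$ and $\binom js$ by $1$.
\end{thm}

\begin{proof}
Let $g=\theta_1(-z)$ and $t_r=\theta_{2k+3}(-zq^{k+1-r})$. By \eqref{action},
$B^{k+1}g=t_0$ and \eqref{trec} holds. By \eqref{qbin} and \eqref{multi}, the
two left sides are $L(D^jB^{k+1}g)$ and $L(C^jB^{k+1-j}g)$. The first is
$L(D^jt_0)$, and by \eqref{cheb} the second is $L(U_jt_0)$. These are the two
right sides, by \eqref{trec} and \eqref{jtp}.
\end{proof}

\section{Remarks}

Several parts of the argument come from earlier work.
\begin{enumerate}
\item The sequences $\theta_M(z)$ are Bressoud's Laurent polynomials
\cite{BrEasy} in another normalization. The route from the $q$-binomial theorem
to the triple product by iterating $B$ is his; see also Paule \cite{Pa}.
\item The formula $Be^{(m)}=q^{m^2}e^{(m)}$ is equivalent to Bressoud's lemma,
and is a limiting case of Bailey's lemma. Fulman \cite{Fu} interpreted that
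case as a statement about eigenvectors. The description of the columns of a
triangular matrix by an eigenvalue equation is familiar from Krattenthaler's
operator method \cite{Kr}.
\item The correspondence between the weight $q^n+q^{-s}$ and the multiplier
$q^m+q^{-m}$ is Stanton's. In our notation \cite[Proposition~3.3]{St} reads
$$
(XB+BX^{-1})e^{(m)}=q^{m^2}(q^m+q^{-m})e^{(m)}.
$$
He also obtains an arbitrary subset $S$ by reordering the steps of an
iteration.
\end{enumerate}

Two steps account for the shortening, and we have not found them in the
literature on these identities. The first is to realize the multiplier
$q^m+q^{-m}$ as a bidiagonal matrix and to check directly that it commutes with
$B$. Bressoud's lemma and Stanton's proposition then become consequences, and
the $q$-Vandermonde sum is not needed. The second is the recurrence
\eqref{urec}, by which the same matrix produces the linear exponents. It takes
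the place of the functional equation of \cite{GIS}, and of the changes of
Bailey parameter in \cite{DJJ}. In the same way, \eqref{cheb} takes the place
of the signed sum over matchings and the Chu-Vandermonde evaluation in
Stanton's proof of Theorem~\ref{plain}.

Berkovich and Paule \cite{BP} used other recurrences, for polynomial versions
of \eqref{AG}, to insert a factor $q^{-Ms_1}$ for any integer $M\ge0$. Their
result includes the case $S=\{1\}$ of Theorem~\ref{main}.

Theorem~\ref{plain} is deduced bijectively from \eqref{AG} in \cite{DJJ}. Our
argument is algebraic, and does not supply a bijection for Theorem~\ref{main}.

\begin{thebibliography}{99}

\bibitem{And}
G. E. Andrews, \emph{An analytic generalization of the Rogers-Ramanujan
identities for odd moduli}, Proc. Nat. Acad. Sci. U.S.A. \textbf{71} (1974),
4082--4085.

\bibitem{BP}
A. Berkovich and P. Paule, \emph{Variants of the Andrews-Gordon identities},
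Ramanujan J. \textbf{5} (2001), 391--404; arXiv:math/0102073.

\bibitem{BrMem}
D. M. Bressoud, \emph{Analytic and combinatorial generalizations of the
Rogers-Ramanujan identities}, Mem. Amer. Math. Soc. \textbf{24} (1980),
no.~227.

\bibitem{BrEasy}
D. M. Bressoud, \emph{An easy proof of the Rogers-Ramanujan identities},
J. Number Theory \textbf{16} (1983), 235--241.

\bibitem{DJJ}
J. Dousse, J. Jang and F. Jouhet, \emph{Andrews--Gordon and Stanton type
identities: bijective and Bailey lemma approaches}, arXiv:2507.13239 (2025).

\bibitem{Fu}
J. Fulman, \emph{A probabilistic proof of the Rogers-Ramanujan identities},
Bull. London Math. Soc. \textbf{33} (2001), 397--407.

\bibitem{GIS}
K. Garrett, M. E. H. Ismail and D. Stanton, \emph{Variants of the
Rogers-Ramanujan identities}, Adv. in Appl. Math. \textbf{23} (1999), 274--299.

\bibitem{GR}
G. Gasper and M. Rahman, \emph{Basic Hypergeometric Series}, 2nd ed.,
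Cambridge University Press, 2004.

\bibitem{Kr}
C. Krattenthaler, \emph{Operator methods and Lagrange inversion: a unified
approach to Lagrange formulas}, Trans. Amer. Math. Soc. \textbf{305} (1988),
431--465.

\bibitem{Pa}
P. Paule, \emph{On identities of the Rogers-Ramanujan type}, J. Math. Anal.
Appl. \textbf{107} (1985), 255--284.

\bibitem{St}
D. Stanton, \emph{Binomial Andrews-Gordon-Bressoud identities}, in Frontiers in
Orthogonal Polynomials and $q$-Series, World Scientific, 2018, pp.~7--19;
arXiv:1608.01294.

\end{thebibliography}

\end{document}
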